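\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\kc}{\mathcal C}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\kh}{\mathcal H}
\newcommand{\kl}{\mathcal L}
\newcommand{\ko}{\mathcal O}
\newcommand{\kq}{\mathcal Q}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\gn}{\mathfrak n}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Spaces of morphisms and derived strange duality}
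\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Line bundles on moduli spaces of morphisms}

Let $r,s$ be positive integers and $\ell=r+s$. Let $\ke_1,\dots,\ke_\ell$ be
simple coherent sheaves on a complex projective variety, with
$\Hom(\ke_j,\ke_i)=0$ for $i<j$. Given vector spaces $M_i$ of dimension
$m_i\geq1$, put
\[
\ke=\bigoplus_{i\leq r}\ke_i\ot M_i,\qquad \kf=\bigoplus_{j>r}\ke_j\ot M_j .
\]
The group $G=\Aut(\ke)\times\Aut(\kf)$ acts on the space $W=\Hom(\ke,\kf)$ of
\emph{morphisms of type $(r,s)$}. It is usually not reductive. Dr\'ezet and
Trautmann \cite{DT}, and Dr\'ezet \cite{Dr} by means of mutations, constructed
projective quotients of open subsets of $W$ for certain polarizations.

This article is about the cohomology of line bundles on these quotients. Put
$\epsilon_i=-1$ for $i\leq r$ and $\epsilon_i=1$ for $i>r$. Let
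$\alpha\in\N^\ell$ satisfy
\begin{equation}\label{orth}
\sum_i\epsilon_im_i\alpha_i=0 .
\end{equation}
If $g_i\in GL(M_i)$ are the diagonal components of $g\in G$, the character
$\chi_\alpha(g)=\prod\det(g_i)^{\epsilon_i\alpha_i}$ defines a line bundle
$\kl_\alpha$ on the quotient stack $[W/G]$. Its cohomology is the rational
cohomology
\[
H^p(m,\alpha)=H^p(G,\C[W]\ot\chi_\alpha).
\]
For $p=0$ this is a space of semi-invariants. For $p>0$ it would be zero if $G$
were reductive. We will see that it is often nonzero, and we will say what it is.

\subsection{Motivation}

Strange duality relates the sections of determinant line bundles on two moduli
spaces of mutually orthogonal objects (see the survey \cite{MO}). For quivers
without relations it is the reciprocity theorem of Derksen and Weyman \cite{DW}.
Yuan \cite{Yu} has used this theorem to prove cases of Le Potier's conjecture on
$\P_2$. Igusa, Orr, Todorov and Weyman \cite{IOTW} described the semi-invariants
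of the non-reductive groups which act on projective presentations over a path
algebra. Garcia \cite{Ga} studies determinantal semi-invariants of presentations
over other algebras. All these works concern $H^0$.

The objects which are orthogonal to morphisms are the modules over the algebra
$A$ formed by the spaces $A_{ji}=\Hom(\ke_i,\ke_j)$. The polarization $\alpha$
becomes a dimension vector of modules, and the multiplicities $m$ become a
polarization. The two sides are very unequal. The space $W$ is smooth, whereas
the scheme $\Rep_\alpha(A)$ of modules is in general singular and of excessive
dimension. When the $\ke_i$ are enough consecutive powers of an ample line bundle,
its quotients contain the moduli spaces of stable sheaves \cite{BCHR}.

The excess is recorded by a derived structure on $\Rep_\alpha(A)$. Its homology
groups $\kh_p(\alpha)$ are called \emph{representation homology} \cite{CK,BKR},
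and $\kh_0(\alpha)$ is the ring of functions. We show that the non-reductivity of
$G$ on one side is dual to this derived structure on the other.

\subsection{The duality theorem}

\subsubsection{Morphisms of type $(r,s)$}
Let $\kh_p(\alpha)_m$ be the part of $\kh_p(\alpha)$ of weight $m$ (see
\S\ref{modules}). Theorem \ref{main} gives canonical isomorphisms
\[
H^p(m,\alpha)^*\ \simeq\ \kh_p(\alpha)_m
\qquad\text{for } p<\min(m_2,\dots,m_{\ell-1}).
\]
Nothing more is assumed on the variety, the sheaves or the polarization.

If $r,s\leq2$, these isomorphisms hold \emph{in all degrees} under explicit
linear inequalities. In type $(2,1)$ the only condition is
\[
m_2+\alpha_2\ \geq\ \alpha_1\dim\Hom(\ke_1,\ke_2).
\]
For $\ell=3$ it follows that, for large multiplicities, the last nonzero
cohomology group of $\kl_\alpha$ detects the excess dimension of the moduli space
of stable modules (Corollary \ref{excess}).

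Representation homology has been related to Lie algebra cohomology before, by
Koszul duality \cite{BFPRW}. There the Lie algebra consists of matrices of size
$\alpha$. Here it consists of matrices of size $m$, so that rank and level are
exchanged.

\subsubsection{Projective moduli spaces}
The main examples of \cite{Dr} are the morphisms
\begin{equation}\label{family}
(\ko(-2)\ot M_1)\oplus(\ko(-1)\ot M_2)\lra\ko\ot M_3
\end{equation}
on $\P_n$. For these we transfer the duality, in all degrees, to a smooth
projective moduli space $\bM$ (Theorem \ref{proj}). Let $\bN$ be the moduli space
of stable $A$-modules of dimension $\alpha$, and $\Theta_m$ its determinant line
bundle. For large multiplicities in suitable cones we obtain
\[
H^p(\bM,\kl_\alpha)^*\simeq H^0(\bN,\kh_p\ot\Theta_m)\quad\text{for all }p,
\]
\[
\chi(\bM,\kl_\alpha)=\chi(\bN,\ko^{vir}_\bN\ot\Theta_m).
\]
This is a strange duality on $\P_n$, for every $n\geq2$, between a smooth variety
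and an obstructed moduli space.

These results have limits. For a general type the duality is proved only in the
range of degrees indicated, and some restriction is necessary (chapter
\ref{simple}). The statement for $\bM$ concerns one chamber of polarizations. We
prove nothing new about the existence of good quotients.

\subsection{Plan of the following chapters}

Chapter \ref{simple} contains the smallest examples.

In chapter \ref{abstract} we express both sides as functors of the algebra $A$
and compare them by a determinant.

In chapter \ref{free} we treat algebras without relations. The tools are Kostant's
theorem and the transposition of partitions. The latter is used in a similar way
in \cite{DSW}.

In chapter \ref{dual} we deduce the duality theorem by resolving $A$, and we study
large multiplicities.

Chapter \ref{applic} is devoted to the morphisms \eqref{family}.

\section{A simple example}\label{simple}

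Take $r=s=1$ and $A_{21}=V$. Morphisms are the elements of $V\ot\Hom(M_1,M_2)$,
and modules are the elements of $V^*\ot\Hom(X_1,X_2)$, where $\dim X_i=\alpha_i$.
Contraction gives a map $M_1\ot X_1\to M_2\ot X_2$. By \cite{DW} its determinant
puts the two spaces of semi-invariants in perfect duality. There is nothing in
higher degree on either side.

Now take $r=1$, $s=2$, $m=(1,1,1)$, $A_{21}=V$ and $A_{32}=\C$. The unipotent
radical of $G$ is the additive group.

Suppose first that $A_{31}=0$ and $\alpha=(1,0,1)$. The unipotent radical acts
trivially on $W=V$. One finds $H^0(m,\alpha)=0$ and $H^1(m,\alpha)=V^*$. Since
$X_2=0$, the scheme of modules is a point, on which the $\dim V$ relations of $A$
vanish identically. The first Koszul homology of these equations is $V$, as the
duality theorem predicts.

Suppose next that $A_{31}=A_{32}\ot A_{21}=V$ and $\alpha=(2,0,2)$. The groups
$H^p(m,\alpha)$ are the cohomology of the inclusion $S^2V^*\to V^*\ot V^*$. Thus
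$H^1(m,\alpha)=\bigwedge^2V^*$, although $A$ has no relations. So the duality
cannot hold in all degrees without a hypothesis.

\section{Abstract morphisms and modules}\label{abstract}

We fix $r$, $s$, the spaces $M_i$ and a vector $\alpha\in\N^\ell$ satisfying
\eqref{orth}. Put $d=\sum_{i\leq r}m_i\alpha_i$.

\subsection{Directed algebras}

\begin{defin}
A \emph{directed algebra} $A$ is a family of finite dimensional vector spaces
$A_{ji}$, $1\leq i<j\leq\ell$, with associative products
$A_{kj}\ot A_{ji}\to A_{ki}$. We put $A_{ii}=\C$. We call $A$ \emph{free} if it is
the path algebra of a quiver on the vertices $1,\dots,\ell$.
\end{defin}

Let $A^-$ and $A^+$ be the parts of $A$ supported on the vertices $\leq r$ and
$>r$ respectively. Put
\[
W=\bigoplus_{i\leq r<j}A_{ji}\ot\Hom(M_i,M_j),\qquad
\gn=\bigoplus_{i<j,\ \epsilon_i=\epsilon_j}A_{ji}\ot\Hom(M_i,M_j).
\]
Let $L=\prod GL(M_i)$ and $G=L\ltimes(1+\gn)$. This group is a product
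$G^-\times G^+$, acting on $W$ by $\phi\mapsto g^+\phi\,(g^-)^{-1}$. For
$A_{ji}=\Hom(\ke_i,\ke_j)$ we recover the action of the introduction.

Since $L$ is reductive and $1+\gn$ is unipotent,
\[
H^p(m,\alpha)=H^p(\gn,\C[W]\ot\chi_\alpha)^L .
\]
The action of the homotheties of $G^+$ shows that only polynomials of degree $d$
contribute. Hence $H^p(m,\alpha)^*$ is the $p$-th homology of the finite
dimensional Chevalley--Eilenberg complex
\begin{equation}\label{CE}
C_p(A)=\Bigl(\bigwedge\nolimits^p\gn\ot S^dW\ot\chi_\alpha^{-1}\Bigr)^L .
\end{equation}
This complex is a covariant functor of $A$. Each term $C_p(A)$ is a functor of the
vector spaces $A_{ji}$ alone, since the products of $A$ enter only through the
differential.

\subsection{Modules and the determinant}\label{modules}

Fix vector spaces $X_i$ of dimension $\alpha_i$. Let $\Rep_\alpha(A)$ be the
affine scheme of families of maps $A_{ji}\ot X_i\to X_j$ compatible with the
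products. The group $\Gamma=\prod GL(X_i)$ acts on it. Put
$\psi_m(h)=\prod\det(h_i)^{\epsilon_im_i}$. For a $\Gamma$-module $Y$ we write
\[
Y_m=(Y\ot\psi_m)^\Gamma .
\]

A morphism $\phi\in W$ and a module $X$ give a linear map
\[
\phi_X:\bigoplus_{i\leq r}M_i\ot X_i\lra\bigoplus_{j>r}M_j\ot X_j
\]
between spaces of dimension $d$. Fix bases of the $M_i$ and $X_i$, and let
$D(\phi,X)=\det\phi_X$. This is a function on the scheme $W\times\Rep_\alpha(A)$,
and
\[
D(g\phi,hX)=\chi_\alpha(g)\psi_m(h)D(\phi,X).
\]
So the linear map $\phi^d\mapsto D(\phi,\cdot)$ on $S^dW$ induces a map
\[
\delta_A:H_0(C(A))\lra\C[\Rep_\alpha(A)]_m ,
\]
which is natural in $A$.

\subsection{Representation homology}

A \emph{free resolution} of $A$ is an augmented simplicial directed algebra
$A_\bullet\to A$ with the following two properties. Each $A_q$ is free, and each
$(A_\bullet)_{ji}\to A_{ji}$ is a resolution of vector spaces.

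Free resolutions exist. Let $T(A)$ be the free algebra on the spaces $A_{ji}$,
$i<j$. It is finite dimensional, and one can take the standard resolution
$A_q=T^{q+1}(A)$.

\begin{defin}
The \emph{representation homology} $\kh_p(\alpha)$ of $A$ is the $p$-th homology
of the simplicial ring $\C[\Rep_\alpha(A_\bullet)]$.
\end{defin}

This is the derived functor of $A\mapsto\C[\Rep_\alpha(A)]$, and it does not
depend on the resolution (see \cite{Qu,BKR}). We have
$\kh_0(\alpha)=\C[\Rep_\alpha(A)]$. Each $\kh_p(\alpha)$ is a finitely generated
$\Gamma$-equivariant module over this ring, because it is a quotient of an ideal
of the noetherian ring $\C[\Rep_\alpha(A_p)]$.

For three vertices it is an elementary object.

\begin{lemm}\label{koszul}
Suppose that $\ell=3$ and that $A_{32}\ot A_{21}\to A_{31}$ is surjective, with
kernel $R$. Put
\[
Y=\Hom(A_{21}\ot X_1,X_2)\oplus\Hom(A_{32}\ot X_2,X_3),\qquad E=X_1\ot X_3^* .
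\]
Then $\kh_p(\alpha)$ is the $p$-th Koszul homology of the equations
$R\ot E\to\C[Y]$ which define $\Rep_\alpha(A)$ in $Y$.
\end{lemm}

\begin{proof}
Consider the complex $R\xrightarrow{\,1\,}R$ in degrees $1$ and $0$. Let
$R_\bullet$ be the corresponding simplicial vector space (Dold--Kan). It is
acyclic and contains the constant space $R$. Define $A_q$ by replacing $A_{31}$
with the amalgamated sum $(A_{32}\ot A_{21})\oplus_RR_q$. This is a free resolution
of $A$, and
\[
\C[\Rep_\alpha(A_q)]=\C[Y]\ot_{S(R\ot E)}S(R_q\ot E).
\]
Now $S(R_\bullet\ot E)$ is a resolution of $\C$ by free $S(R\ot E)$-modules. So
$\kh_p(\alpha)=\operatorname{Tor}_p^{S(R\ot E)}(\C[Y],\C)$, which is the Koszul
homology.
\end{proof}

\section{The case of free algebras}\label{free}

In this chapter $A$ is the path algebra of a quiver. We write $S_\lambda$ for the
Schur functor of a partition $\lambda$, $s_\lambda$ for its Schur function, and
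$\langle\,,\rangle$ for the usual scalar product of symmetric functions.

\subsection{One vertex}

Let $P=M\oplus K$, with $\dim M=k\geq1$. Let $H=GL(M)\ltimes\Hom(M,K)$ be the
group of automorphisms of $P$ which fix $K$ pointwise.

\begin{lemm}\label{kostant}
Let $\lambda$ be a partition and $c\geq0$ an integer. The $GL(K)$-module
\[
H^p\bigl(H,S_\lambda P^*\ot(\det M)^c\bigr)
\]
is either zero or of the form $S_\mu K^*$, for a partition $\mu$.

1 - For $p=0$ it is $S_\mu K^*$ if $\lambda=(c^k,\mu)$, and it is zero if
$\lambda$ is not of this form.

2 - If it is nonzero for some $p>0$, then $K\neq0$, $p\geq k$ and $\mu_1>c+k$.
\end{lemm}

\begin{proof}
We may assume that $\lambda$ has at most $\dim P$ parts. We use Kostant's theorem
\cite{Ko}. It says that $H^*(\Hom(M,K),S_\lambda P^*)$ has one irreducible summand
$S_\rho M^*\ot S_\mu K^*$ for each subset $i_1<\dots<i_k$ of $\{1,\dots,\dim P\}$.
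This summand lies in degree $\sum(i_a-a)$. If $j_1<j_2<\cdots$ is the
complementary subset, then
\[
\rho_a=\lambda_{i_a}-i_a+a,\qquad \mu_b=\lambda_{j_b}-j_b+k+b .
\]
We need the summands with $\rho=(c^k)$. This forces $i_a=e+a$ for some $e\geq0$,
and $\lambda_{e+1}=\dots=\lambda_{e+k}=c+e$. The degree is then $ek$, and
\[
\mu=(\lambda_1+k,\dots,\lambda_e+k,\lambda_{e+k+1},\dots).
\]
Both assertions follow.
\end{proof}

\subsection{Vanishing}\label{vanishing}

We think of a cut between the vertices $r$ and $r+1$. An arrow is called
\emph{inner} at a vertex $j>r$ if it ends at $j$, and \emph{outer} if it starts at
$j$. At a vertex $j\leq r$ we use the opposite convention. An arrow which crosses
the cut is inner at both of its ends. Any other arrow $a$ is outer at the end
nearer to the cut and inner at its other end, which we denote by $k(a)$.

We will use the integer $\nu=\min(m_2,\dots,m_{\ell-1})$, with $\nu=\infty$ if
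$\ell=2$, and the condition
\begin{equation}\label{cond}
m_j+\alpha_j\ \geq\sum_{a\text{ outer at }j}\alpha_{k(a)}\qquad
\text{for every vertex }j .
\end{equation}
This condition involves only the quivers of $A^-$ and $A^+$.

Put $\overline M_j=M_j$ for $j>r$ and $\overline M_j=M_j^*$ for $j\leq r$, so that
$\chi_\alpha=\bigotimes(\det\overline M_j)^{\alpha_j}$. Consider the $G$-modules
\[
P_j=\bigoplus_{k\geq j}A_{kj}\ot\overline M_k\quad(j>r),\qquad
P_j=\bigoplus_{k\leq j}A_{jk}\ot\overline M_k\quad(j\leq r).
\]
We have $P_j=\overline M_j\oplus K_j$, where
$K_j=\bigoplus_{a\text{ outer at }j}P_{k(a)}$ is a submodule. A path from one side
of the cut to the other contains exactly one crossing arrow. Therefore
\begin{equation}\label{Wfree}
W=\bigoplus_{a:i\to j,\ i\leq r<j}P_i\ot P_j
\end{equation}
as a $G$-module.

We remove the vertices one at a time, in the order $r,r-1,\dots,1,r+1,\dots,\ell$.
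Let $J$ be the set of vertices remaining at some stage, and $j$ its first element.
Let $G_J$ be the group defined as $G$ is, using only the vertices of $J$. Then
\[
G_J=G_{J\setminus j}\ltimes H_j,\qquad
H_j=GL(\overline M_j)\ltimes\Hom(\overline M_j,K_j).
\]
The normal subgroup $H_j$ acts trivially on $P_k$ for $k\in J\setminus j$. It acts
on $P_j$ as in Lemma \ref{kostant}.

\begin{prop}\label{vanish}
If $A$ is free, then $H^p(m,\alpha)=0$ for $0<p<\nu$. If moreover \eqref{cond}
holds, then $H^p(m,\alpha)=0$ for all $p>0$.
\end{prop}

\begin{proof}
For a family of partitions $(\lambda^k)_{k\in J}$, consider the $G_J$-module
\[
U=\bigotimes_{k\in J}S_{\lambda^k}P_k^*\ot(\det\overline M_k)^{\alpha_k}.
\]
By \eqref{Wfree} and Cauchy's formula, $\C[W]\ot\chi_\alpha$ is a direct sum of
such modules, with $J$ the set of all vertices. We prove the two following
assertions by induction on $|J|$.
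\begin{enumerate}
\item[(i)] $H^p(G_J,U)=0$ for $0<p<\nu$.
\item[(ii)] If \eqref{cond} holds and $H^p(G_J,U)\neq0$, then $p=0$ and
$\lambda^k_1\leq\alpha_k$ for all $k\in J$.
\end{enumerate}
Both are clear for $J=\emptyset$. We use the Hochschild--Serre spectral sequence
\[
H^{p'}\bigl(G_{J\setminus j},H^{p''}(H_j,U)\bigr)\ \Longrightarrow\
H^{p'+p''}(G_J,U).
\]
By Lemma \ref{kostant}, a nonzero $H^{p''}(H_j,U)$ is obtained from $U$ by
replacing the factor of index $j$ with
\begin{equation}\label{branch}
S_\mu K_j^*=\bigoplus_{(\lambda(a))}\Bigl(\bigotimes_a
S_{\lambda(a)}P_{k(a)}^*\Bigr)^{\oplus\langle s_\mu,\,\prod_as_{\lambda(a)}\rangle},
\end{equation}
where $a$ runs over the outer arrows at $j$. So it is a direct sum of modules of
the same form as $U$, for the set $J\setminus j$.

If $p''>0$, then $K_j\neq0$, so $j\neq1,\ell$, and $p''\geq m_j\geq\nu$. This
proves (i).

Suppose that \eqref{cond} holds, and consider a nonzero term of the spectral
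sequence. Every constituent of a tensor product of Schur functors contains the
diagram of each factor. So the induction hypothesis gives $p'=0$ and
$\lambda_1^k\leq\alpha_k$ for $k\neq j$. It also gives
$\lambda(a)_1\leq\alpha_{k(a)}$ for all $a$, for some summand of \eqref{branch}.
By the Littlewood--Richardson rule,
\[
\mu_1\leq\sum_a\lambda(a)_1\leq\sum_a\alpha_{k(a)}\leq m_j+\alpha_j .
\]
Lemma \ref{kostant} now gives $p''=0$ and $\lambda^j_1=\alpha_j$. This proves (ii).
\end{proof}

\subsection{Degree zero}

\begin{prop}\label{zero}
If $A$ is free, then $\delta_A$ is an isomorphism.
\end{prop}

\begin{proof}
\textbf{Step 1 -} \emph{Surjectivity.} We use the theorem of Derksen--Weyman
\cite{DW}, Domokos--Zubkov \cite{DZ} and Schofield--Van den Bergh \cite{SV}. It
says that the semi-invariants on $\Rep_\alpha(A)$ are spanned by the functions
$X\mapsto\det\Phi_X$, where
\[
\Phi\in\bigoplus_{i\leq j}A_{ji}\ot\Hom(U_i^-,U_j^+)
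\]
and the $U_i^\pm$ are finite dimensional spaces such that $\Phi_X$ is square.

For the weight $\psi_m$ we may assume that
$\dim U_i^+-\dim U_i^-=\epsilon_im_i$ for all $i$. This is forced if $\alpha_i>0$,
and the spaces $U_i^\pm$ play no role if $\alpha_i=0$. We can then write
\[
\Phi=\begin{pmatrix}\phi&b\\c&e\end{pmatrix},\qquad\phi\in W,\quad
e\in\bigoplus_{i\leq j}A_{ji}\ot\Hom(U_i,U_j),
\]
for some spaces $U_i$. For $\Phi$ in a dense open set, $e$ is invertible. The
function $\det e_X=\prod\det(e_{ii})^{\alpha_i}$ does not depend on $X$. So
$\det\Phi_X$ is a constant multiple of $D(\phi-be^{-1}c,X)$, and it lies in the
image of $\delta_A$. By continuity the same holds for every $\Phi$.

\medskip

\textbf{Step 2 -} \emph{Equality of dimensions.} Let $\lambda=(\lambda(a))$ be a
family of partitions indexed by all the arrows. Put
\[
u_j=\prod_{a\text{ inner at }j}s_{\lambda(a)},\qquad
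v_j=\prod_{a\text{ outer at }j}s_{\lambda(a)}.
\]
Apply Cauchy's formula to \eqref{Wfree}, and take the invariants of the groups
$H_j$ in turn. Lemma \ref{kostant},1 and \eqref{branch} give
\[
\dim H^0(m,\alpha)=\sum_\lambda\prod_j\ \sum_{\mu_1\leq\alpha_j}
\langle u_j,s_{(\alpha_j^{m_j},\mu)}\rangle\,\langle v_j,s_\mu\rangle .
\]

On the other side we have
\[
\C[\Rep_\alpha(A)]=\bigoplus_\lambda\bigotimes_{a:i\to j}
S_{\lambda(a)}X_i\ot S_{\lambda(a)}X_j^* .
\]
Taking at each vertex the multiplicity of the required power of $\det X_j$, we get
\[
\dim\C[\Rep_\alpha(A)]_m=\sum_\lambda\prod_j\ \sum_{\kappa}
\langle u_j,s_{\kappa+(m_j^{\alpha_j})}\rangle\,\langle v_j,s_\kappa\rangle ,
\]
where $\kappa$ runs over the partitions with at most $\alpha_j$ parts.

Transposition of partitions is an isometric automorphism of the ring of symmetric
functions. The transpose of $(\alpha_j^{m_j},\mu)$ is $\kappa+(m_j^{\alpha_j})$,
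where $\kappa$ is the transpose of $\mu$. So transposing all the partitions turns
the first sum into the second.
\end{proof}

\section{Duality for morphisms of type $(r,s)$}\label{dual}

\subsection{The duality theorem}

\begin{theo}\label{main}
Let $A$ be any directed algebra. The determinant induces maps
\[
H^p(G,\C[W]\ot\chi_\alpha)^*\lra\kh_p(\alpha)_m .
\]

1 - They are isomorphisms for $p<\nu=\min(m_2,\dots,m_{\ell-1})$.

2 - Suppose that $A^-$ and $A^+$ are free, which is automatic if $r,s\leq2$. If
\eqref{cond} holds, they are isomorphisms for all $p$.
\end{theo}

\begin{proof}
Let $A_\bullet\to A$ be a free resolution. The spaces $C_p(A_q)$ of \eqref{CE}
form a first quadrant double complex. Let $\operatorname{Tot}$ be its total
complex.

A simplicial resolution of a vector space is a simplicial homotopy equivalence.
Simplicial homotopies are preserved by any functor applied degreewise. Since $C_p$
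is a functor of the underlying vector spaces, $C_p(A_\bullet)$ is a resolution of
$C_p(A)$ for each $p$. Hence
\[
H_p(\operatorname{Tot})=H_p(C(A))=H^p(m,\alpha)^* .
\]

The maps $\delta_{A_q}$ define a morphism of complexes
$\operatorname{Tot}\to\C[\Rep_\alpha(A_\bullet)]_m$. Since $\Gamma$ is reductive,
the homology of the target is $\kh_*(\alpha)_m$. This gives the maps of the
statement. By Proposition \ref{zero} they are the edge maps of the spectral
sequence
\[
E^1_{q,p}=H_p(C(A_q))\ \Longrightarrow\ H_{p+q}(\operatorname{Tot}).
\]
By Proposition \ref{vanish}, $E^1_{q,p}=0$ for $0<p<\nu$. This proves 1.

Suppose that $A^-$ and $A^+$ are free. The algebra $A$ is determined by them and
by the $(A^+,A^-)$-bimodule $B=\bigoplus_{i\leq r<j}A_{ji}$. Resolve $B$ by finite
sums of the projective bimodules $A^+e_j\ot e_iA^-$, where the $e_i$ are the
idempotents of the vertices. Let $B_\bullet$ be the corresponding simplicial
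bimodule. The algebra $A_q$ formed by $A^-$, $A^+$ and $B_q$ is free, with one
crossing arrow for each summand of $B_q$.

We obtain a free resolution in which only the crossing arrows depend on $q$. So
\eqref{cond} holds for every $A_q$, and $E^1_{q,p}=0$ for all $p>0$. This proves 2.
\end{proof}

The theorem applies in low degrees to every moduli space of morphisms which is a
free quotient of a large open set.

\begin{coro}
Let $U\subset W$ be an invariant open set whose complement has codimension
$c\geq2$. Suppose that $U\to\bM$ is a principal $G/\C^*$-bundle. Then
$H^p(\bM,\kl_\alpha)^*\simeq\kh_p(\alpha)_m$ for $p<\min(\nu,c-1)$.
\end{coro}

\begin{proof}
We have $H^0(U,\ko)=\C[W]$ and $H^q(U,\ko)=0$ for $0<q<c-1$. Now use the spectral
sequence $H^p(G,H^q(U,\ko)\ot\chi_\alpha)\Rightarrow H^{p+q}(\bM,\kl_\alpha)$.
\end{proof}

\subsection{Large multiplicities}\label{large}

We now fix $\alpha\neq0$ and let $m$ vary. By King \cite{Ki}, a module $X$ is
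semi-stable for $\psi_m$ if and only if $\sum\epsilon_im_i\dim X_i'\geq0$ for
every submodule $X'$. It is stable if the inequality is strict for $X'\neq0,X$.

\begin{defin}
Let $\Sigma$ be a closed rational polyhedral cone in the hyperplane \eqref{orth},
whose nonzero points have positive coordinates. We call $\Sigma$ \emph{admissible}
if all its nonzero integral points define the same semi-stable modules, and if
these modules are stable.
\end{defin}

In this case the semi-stable locus is a principal $\Gamma/\C^*$-bundle over a
projective scheme $\bN$. The module $\kh_p(\alpha)$ descends to a coherent sheaf
$\kh_p$ on $\bN$, and $\kh_0=\ko_\bN$. For $m\neq0$ in $\Sigma$, the character
$\psi_m$ descends to an ample line bundle $\Theta_m$.

\begin{prop}\label{serre}
Let $\Sigma$ be admissible and $p\geq0$. For all but finitely many integral
$m\in\Sigma$ we have
\[
H^p(m,\alpha)^*\simeq\kh_p(\alpha)_m\simeq H^0(\bN,\kh_p\ot\Theta_m),
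\]
and the sheaf $\kh_p\ot\Theta_m$ has no higher cohomology.
\end{prop}

\begin{proof}
The first isomorphism is Theorem \ref{main},1, since $\nu$ tends to infinity with
$m$.

By Hilbert's theorem, $B=\bigoplus_{m\in\Sigma}\kh_0(\alpha)_m$ is a finitely
generated algebra, and $F=\bigoplus_{m\in\Sigma}\kh_p(\alpha)_m$ is a finitely
generated $B$-module. Grade them by $\sum m_i$. The ideal $B_+$ has the unstable
locus as its zero set. So the \v Cech complex of $F$ for homogeneous generators of
$B_+$ computes, in weight $m$, the cohomology of $\kh_p\ot\Theta_m$. The result
follows because the local cohomology modules $H^i_{B_+}(F)$ vanish in large degree.
\end{proof}

In the situation of Lemma \ref{koszul}, the expected dimension of $\bN$ and its
virtual structure sheaf are
\[
e=\dim Y-\alpha_1\alpha_3\dim R-\dim\Gamma+1,\qquad
\ko_\bN^{vir}=\sum_p(-1)^p[\kh_p].
\]

\begin{coro}\label{excess}
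In this situation, suppose that $\Sigma$ is admissible and that $\bN$ is not
empty. For all but finitely many integral $m\in\Sigma$,
\[
H^p(m,\alpha)\neq0\quad\Longleftrightarrow\quad0\leq p\leq\dim\bN-e .
\]
\end{coro}

\begin{proof}
For large $m$, Theorem \ref{main},2 applies. The Koszul complex has finitely many
terms, so Proposition \ref{serre} holds for all $p$ at once.

Take $u$ equations on a smooth variety, and a point where their zero scheme has
codimension $c$. The Koszul homology at this point is nonzero exactly in the
degrees $0,\dots,u-c$. So $\kh_p\neq0$ exactly for $0\leq p\leq\dim\bN-e$.
Finally, a nonzero coherent sheaf has nonzero sections after a large twist in a
finitely generated cone of ample classes.
\end{proof}

\section{Applications}\label{applic}

We consider the morphisms \eqref{family} on $\P_n$, $n\geq2$. Put $V=H^0(\ko(1))$
and $N=\dim S^2V$. Then $A_{21}=A_{32}=V$, $A_{31}=S^2V$ and $R=\bigwedge^2V$. By
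Lemma \ref{koszul}, $\kh_p(\alpha)$ is the Koszul homology of the matrix equations
\[
y_ix_j=y_jx_i\qquad(0\leq i<j\leq n),
\]
where $x_i:X_1\to X_2$ and $y_i:X_2\to X_3$.

\subsection{The moduli space $\bM$}

Write a morphism as $(\phi_1,\phi_2)$. The component $\phi_2$ is a Kronecker
module, that is a point of $Z=\Hom(M_2,V\ot M_3)$. Define the \emph{ratio} of a
Kronecker module of dimension $(a,b)$ to be $b/a\in[0,\infty]$. The module is
semi-stable if no nonzero submodule has a smaller ratio. On $Z$ there is a complex
of vector bundles, placed in degrees $-1$ and $0$,
\[
\kq^\bullet=[\,V\ot M_2\lra S^2V\ot M_3\,].
\]

\begin{lemm}\label{inj}
At a semi-stable Kronecker module of ratio $>n/2$, the differential of
$\kq^\bullet$ is injective.
\end{lemm}

\begin{proof}
Let $\sum_{i=1}^jz_i\ot v_i$ be a nonzero element of the kernel, where the $z_i$
are linearly independent and so are the $v_i$. By exactness of the Koszul complex,
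$\phi_2(v_i)=\sum_kz_k\ot w_{ik}$ with $w_{ik}=-w_{ki}$. So the $v_i$ generate a
submodule of ratio at most $(j-1)/2\leq n/2$. This contradicts semi-stability.
\end{proof}

Assume that
\begin{equation}\label{range}
\gcd(m_2,m_3)=1,\qquad\frac n2<\frac{m_3}{m_2}\leq n,\qquad
m_1\leq Nm_3-(n+1)m_2 .
\end{equation}
On the open set $Z^{ss}$ of semi-stable modules, $\kq^\bullet$ is quasi-isomorphic
to its cokernel $\kq$, which is a vector bundle. Let $U\subset W$ be the open set
where $\phi_2$ is semi-stable and $\phi_1$ induces an injection $M_1\to\kq$. It is
the set of stable morphisms in the sense of \cite{DT}, for the polarizations which
give $\ko(-2)$ a small enough weight.

The quotient $\bM=U/G$ is the bundle of Grassmannians of $m_1$-dimensional
subspaces of $\kq$ over the Kronecker moduli space (compare \cite[\S6.4]{Dr}). It
is a smooth projective variety.

\subsection{Duality on $\bM$}

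\begin{theo}\label{proj}
Suppose that \eqref{orth} and \eqref{range} hold, and that
\[
m_3-\frac n2\,m_2>2n\alpha_3,\qquad m_2\geq4(N\alpha_1+\alpha_2).
\]
Then $H^p(\bM,\kl_\alpha)^*\simeq\kh_p(\alpha)_m$ for all $p$.
\end{theo}

\begin{proof}
We have $m_2+\alpha_2\geq(n+1)\alpha_1$, so Theorem \ref{main},2 applies. It
remains to show that $H^p(m,\alpha)=H^p(\bM,\kl_\alpha)$.

\medskip

\textbf{Step 1 -} \emph{Reduction to a reductive group.} Let
$L'=GL(M_2)\times GL(M_3)$. Consider the $L'$-equivariant Schur complex on $Z$
\[
\kc=S_{(\alpha_1^{m_1})}\bigl((\kq^\bullet)^*\bigr)\ot
(\det M_2)^{-\alpha_2}\ot(\det M_3)^{\alpha_3}.
\]
The abelian Lie algebra $\gn=\Hom(M_1,V\ot M_2)$ acts on the fibres of $W\to Z$ by
translations. Its cochain complex with values in $\C[W]$ is the symmetric algebra
of the complex $M_1\ot(\kq^\bullet)^*$. Twisting by $\chi_\alpha$ and taking
$GL(M_1)$-invariants, we get
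\[
H^p(m,\alpha)=H^p([Z/L'],\kc).
\]
By the Borel--Weil theorem, the restriction of $\kc$ to $Z^{ss}$ is the derived
direct image of $\kl_\alpha$ from the Grassmann bundle. Hence
\[
H^p(\bM,\kl_\alpha)=H^p([Z^{ss}/L'],\kc).
\]

We compare these groups with Teleman's quantization theorem \cite{Te}, in the form
given for complexes by Halpern-Leistner \cite[Theorem 3.29]{HL}. Its use for quiver
moduli is explained in \cite{BBFPR}. The unstable strata of $Z$ are the
Harder--Narasimhan strata \cite{Ho}. Consider one of them. Its semi-stable factors
have dimensions $(a_1,b_1),\dots,(a_h,b_h)$, with $h\geq2$ and increasing ratios.
Its one-parameter subgroup acts on these factors with weights $w_1>\dots>w_h$.

For $1\leq t<h$, let $(a_t',b_t')$ be the sum of the first $t$ dimension vectors,
and $(a_t'',b_t'')$ the sum of the others. The weight of the determinant of the
conormal bundle of the stratum is
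\[
\eta=\sum_t(w_t-w_{t+1})\bigl((n+1)a_t'b_t''-a_t'a_t''-b_t'b_t''\bigr).
\]
Restrict $\kc$ to the locus of direct sums of such semi-stable factors. The
quantization theorem says that the two cohomologies agree if, for every stratum,
this restriction is quasi-isomorphic to a complex whose weights are all $<\eta$.

\medskip

\textbf{Step 2 -} \emph{A lower bound for $\eta$.} Put $\rho=m_3/m_2$, so that
$1<\rho\leq n$. We have $b_t'\leq\rho a_t'$ and $a_t''\leq b_t''/\rho$. In
particular $a_t'$ and $b_t''$ are positive. Since
$n+1-\rho-1/\rho\geq1-1/n\geq1/2$, we get
\begin{equation}\label{eta}
\eta\geq\frac12\sum_t(w_t-w_{t+1})\,a_t'b_t'' .
\end{equation}

\medskip

\textbf{Step 3 -} \emph{The weights of $\kc$.} Put $\gamma=m_3-nm_2/2$. Let $i_0$
be the largest index such that $b_{i_0}+\dots+b_h\geq\gamma$. If the $i$-th factor
has ratio $\leq n/2$, then $b_1+\dots+b_i\leq nm_2/2$, and so $i<i_0$. Thus Lemma
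\ref{inj} applies to the factors of index $i\geq i_0$.

The homotheties act trivially on $\kc$, so we may assume that $w_{i_0}=0$. On the
locus of direct sums we have $\kq^\bullet=\bigoplus\kq_i^\bullet$. The Schur
complex in the definition of $\kc$ becomes a direct sum of complexes
\[
\bigotimes_iS_{\lambda^i}\bigl((\kq_i^\bullet)^*\bigr),\qquad
\lambda_1^i\leq\alpha_1 ,
\]
of weight $-\sum w_i|\lambda^i|$. For $i>i_0$, the complex $\kq_i^\bullet$ is
quasi-isomorphic to a vector bundle of rank at most $Nb_i$. So such a summand is
acyclic unless $|\lambda^i|\leq N\alpha_1b_i$ for all $i>i_0$.

The determinants in $\kc$ have weight $\sum w_i(\alpha_3b_i-\alpha_2a_i)$. Hence
the weights which occur are at most
\[
\sum_{i<i_0}w_i\alpha_3b_i+\sum_{i>i_0}|w_i|(N\alpha_1b_i+\alpha_2a_i).
\]
By summation by parts, this is equal to
\[
\sum_{t<i_0}(w_t-w_{t+1})\,\alpha_3b_t'+
\sum_{t\geq i_0}(w_t-w_{t+1})(N\alpha_1b_t''+\alpha_2a_t'').
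\]

We compare with \eqref{eta} term by term. If $t<i_0$, then $b_t''\geq\gamma$, so
\[
\tfrac12a_t'b_t''>n\alpha_3a_t'\geq\alpha_3b_t' .
\]
If $t\geq i_0$, then $b_t''<\gamma$. Hence
$a_t'>m_2-\gamma/\rho=nm_2/(2\rho)\geq m_2/2$, and
\[
\tfrac12a_t'b_t''>(N\alpha_1+\alpha_2)b_t''\geq N\alpha_1b_t''+\alpha_2a_t'' .
\]
So all the weights are $<\eta$.
\end{proof}

\begin{coro}\label{virtual}
Let $\Sigma$ be an admissible cone whose nonzero points satisfy
$n/2<m_3/m_2\leq n$. For all but finitely many integral $m\in\Sigma$ satisfying
\eqref{range}, we have
\[
H^p(\bM,\kl_\alpha)^*\simeq H^0(\bN,\kh_p\ot\Theta_m)\quad\text{for all }p,
\]
\[
\chi(\bM,\kl_\alpha)=\chi(\bN,\ko_\bN^{vir}\ot\Theta_m).
\]
\end{coro}

\begin{proof}
The inequalities of Theorem \ref{proj} hold for all large $m\in\Sigma$. Apply
Proposition \ref{serre} to the finitely many nonzero modules $\kh_p(\alpha)$.
\end{proof}

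\subsection{Example: linear subspaces}

Let $1\leq q<n$ and $\alpha=(q(q+1)/2,\,q,\,1)$. Condition \eqref{orth} reads
$m_3=q(q+1)m_1/2+qm_2$. Let $\Gr$ be the Grassmannian of linear subspaces of
dimension $q-1$ of $\P_n$, with its tautological sequence
\[
0\lra K\lra V\ot\ko\lra Q\lra0,\qquad\operatorname{rank}Q=q .
\]

\begin{theo}
Fix a rational number $\rho_0$ with $\max(q,n/2)<\rho_0<n$. For all but finitely
many $m$ satisfying \eqref{orth}, $\gcd(m_2,m_3)=1$ and
$\rho_0\leq m_3/m_2\leq n$, we have for all $p$
\[
H^p(\bM,\kl_\alpha)^*\simeq
H^0\Bigl(\Gr,\ \bigwedge\nolimits^p\bigl(\bigwedge\nolimits^2K\ot S^2Q^*\bigr)
\ot\ko\bigl((q+1)m_1+m_2\bigr)\Bigr).
\]
\end{theo}

\begin{proof}
The inequalities define a cone $\Sigma$ whose nonzero points have positive
coordinates. Conditions \eqref{range} hold because $m_1\leq m_3$ and $m_2\leq m_3$.
We determine $\bN$, $\Theta_m$ and $\kh_p$.

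Put $Q_0=X_3^*$, $Q_1=X_2^*$ and $Q_2=X_1^*$. A module is the same as a graded
$S(V)$-module $Q_0\oplus Q_1\oplus Q_2$. Since $\dim X_3=1$, King's criterion shows
that it is semi-stable if and only if it is generated by $Q_0$, and that it is then
stable. So $\Sigma$ is admissible.

Trivialize $Q_0$ and suppose that $V\to Q_1$ is surjective, with kernel $K$. There
is an exact sequence
\[
0\lra\bigwedge\nolimits^2K\lra\bigwedge\nolimits^2V\lra V\ot Q_1\lra S^2Q_1\lra0 .
\]
The equations say that the map $V\ot Q_1\to Q_2$ vanishes on the image of
$\bigwedge^2V$, that is, it factors through $S^2Q_1$. Stability means that
$S^2Q_1\to Q_2$ is an isomorphism. Hence $\bN=\Gr$, and
\[
\Theta_m=(\det Q)^{m_2}\ot(\det S^2Q)^{m_1}=\ko\bigl((q+1)m_1+m_2\bigr).
\]

The equations are linear in the map $V\ot Q_1\to Q_2$. They are given by the
morphism of vector bundles $\bigwedge^2V\ot Q_2^*\to V\ot Q_1\ot Q_2^*$, which has
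constant rank. So their Koszul homology is the exterior algebra of its kernel:
\[
\kh_p=\bigwedge\nolimits^p\bigl(\bigwedge\nolimits^2K\ot S^2Q^*\bigr).
\]
Now apply Corollary \ref{virtual}.
\end{proof}

For $q=1$, the cokernel of a general morphism is supported on a hypersurface of
degree $c=2m_1+m_2$, and
\[
H^p(\bM,\kl_\alpha)^*\simeq
H^0\bigl(\P_n,\bigwedge\nolimits^p(\Omega^2)\ot\ko(c)\bigr).
\]
On $\P_2$ this gives $H^0(\ko(c))$ for $p=0$ and $H^0(\ko(c-3))$ for $p=1$. The
second space is that of the differentials of a plane curve of degree $c$.

For $q=2$, the cokernels have slope $1$, and $D(\phi,\cdot)$ is the equation of the
divisor of jumping lines. The group $H^p(\bM,\kl_\alpha)$ is nonzero exactly for
$0\leq p\leq3(n-1)(n-2)/2$. So on the plane there is only $H^0$, as in Le Potier's
conjecture. From $\P_3$ on, the higher cohomology is part of the duality.

\end{document}
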